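\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\J}{\mathbf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\Lt}{\widetilde L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{Global Rigidity in the Plane from Unlabeled Path or Loop Lengths}
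\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic configuration $\p$ of $n$ points in the plane is measured along some paths or loops. Only the lengths are recorded, and nothing indicates which path produced which length. Gkioulekas, Gortler, Theran and Zickler proved that these numbers determine $\p$, up to congruence and scale, if the paths allow for trilateration. We show that, for $n\ge5$, it is enough for the rational span of the paths to contain the edges of a globally rigid graph on the $n$ points. When the span is generated by edges, this condition is also necessary. The competing explanation may use arbitrary paths and, if its configuration is generic, any number of points.
\end{abstract}

\section{Introduction}

Imagine a source at a point $\p_1$, surrounded by small scatterers at $\p_2,\dots,\p_n$. The source emits one pulse and listens. Each echo has travelled around a loop through the scatterers, and its delay gives the length of that loop. The listener is not told which loop it was. We want to know which collections of echoes pin down a generic configuration.

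If every number is known to be the length of a single edge, the answer is understood. Boutin and Kemper~\cite{BK} treated complete graphs. Gortler, Theran and Thurston~\cite{GTT} proved that every globally rigid graph on at least $d+2$ vertices will do in dimension $d\ge2$, so that in this setting labels are irrelevant. Garamv\"olgyi and Jord\'an~\cite{GJ}, and Garamv\"olgyi, Gortler and Jord\'an~\cite{GGJ}, showed that for generic competitors the number of points need not be known.

With paths, a competing explanation may write each number as an arbitrary sum of edge lengths. Gkioulekas, Gortler, Theran and Zickler~\cite{loops} proved uniqueness in this setting, for $d\ge2$, when the measurements allow for trilateration. Their proof recognizes one $K_{d+2}$ at a time, using the linear symmetries classified in~\cite{sym}. It cannot get started on a graph such as $K_{3,4}$ or a large wheel in the plane, where no proper subset of the measurements satisfies any relation.

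In this paper we replace trilateration by global rigidity in the plane. This gives the planar case of the theorem of~\cite{GTT} against arbitrary path explanations, for $n\ge5$. It also settles the echo problem when the listener hears all direct echoes and some double echoes: the configuration is determined exactly when the double echoes form a $2$-connected graph on the scatterers.

Two things are left open. First, our results are for the plane only. Proposition~\ref{prop:factor} uses the factorization of a squared distance into two linear forms, and we have no substitute for it when $d\ge3$. Second, if the span of the measurements is not generated by edges, our condition is sufficient but we do not obtain a characterization.

\section{Idea Overview}

\subsection{A linear factor}

Suppose that $\p$ and $\q$ are generic, and that each edge length of a globally rigid graph on $\p$ is a rational linear combination $F_e$ of the lengths in $\q$. We want each $F_e$ to have only one term. We work with one circuit $C$ of the rigidity matroid at a time. The $F_e$, $e\in C$, then satisfy a single algebraic relation, which is even in each variable.

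Evenness suggests that, where $F_e=0$, the Jacobian of the other functions should drop rank. The difficulty is that $\p$, viewed as a complex algebraic function of $\q$, may run off to infinity there. We prove the rank drop with a valuation argument in isotropic coordinates. These coordinates and their valuations are used by Grasegger, Legersk\'y and Schicho~\cite{GLS} to study flexible graphs.

\subsection{Projective invariance}

Near collinear configurations, the rank of this Jacobian is invariant under projective maps. The equation $F_e=0$ is usually not. So the rank drop spreads to all nearly collinear configurations, for many choices of the signs of the lengths. Varying those signs, a device we take from~\cite{sym}, shows that $F_e$ is supported on an edge, a triangle or a $4$-cycle.

\subsection{The exceptions}

We rule out triangles by comparing orders of vanishing. Four-cycles do occur, because of the Regge symmetry~\cite{sym}, but we show that they force a $2$-separation in every graph other than $K_4$. Once each $F_e$ has one term, we finish along the lines of~\cite{GTT}, with stresses and Whitney's theorem.

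\section{Definitions and Main Results}

We use the terminology of~\cite{loops}. The standard facts (A1)--(A7) that we need are stated in Appendix~\ref{sec:app}.

\begin{definition}
A \emph{configuration} is a finite sequence of points in $\RR^2$. It is \emph{generic} if its coordinates are algebraically independent over $\QQ$. We write $l_e(\p)$ for the length of an edge $e$, and $\p_T$ for the subconfiguration indexed by a sequence $T$.

An \emph{ensemble} $\bal$ is a finite sequence of edge multisets, such as those of paths or loops. We identify an edge multiset with its vector of multiplicities in $\QQ^N$, where $N=\binom n2$. Its length is the corresponding sum of edge lengths, and $\langle\bal,\p\rangle$ is the sequence of these lengths. The \emph{span} of $\bal$ is its linear span in $\QQ^N$.
\end{definition}

A graph is \emph{globally rigid} if its labeled edge lengths determine every generic configuration up to congruence. On at least four vertices, this means that it is $3$-connected and redundantly rigid (A2).

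\begin{definition}
Suppose a subspace of $\QQ^N$ contains each edge of a globally rigid graph $G$, on some of the vertices. A \emph{completion step} enlarges the subspace by all edges between vertices of $G$. An ensemble \emph{allows for completion} if its span can be enlarged to $\QQ^N$ by such steps.
\end{definition}

If the span contains a globally rigid graph on all $n$ vertices, one step suffices. A path or loop ensemble that allows for trilateration also allows for completion. Indeed, its span contains the base $K_4$. Modulo edges among earlier vertices, it then contains three edges from each new vertex to earlier ones, and a complete graph with such a vertex attached is globally rigid.

\subsection{Results}

\begin{mdframed}
\begin{theorem}\label{thm:main}
Let $\p$ be a generic configuration of $n\ge5$ points in the plane, and let $\bal$ allow for completion. Suppose that $\langle\bal,\p\rangle=\langle\bbe,\q\rangle$, where $\bbe$ is any ensemble and $\q$ is a configuration in the plane that either has at most $n$ points or is generic.

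Then $\p$ is congruent to $s\cdot\q_T$, for some sequence $T$ and some rational $s>0$. With the vertices of $T$ labeled accordingly, $\bbe=s\cdot\bal$.
\end{theorem}
\end{mdframed}

The scale $s$ is an integer whenever the multiplicities in $\bal$ have no common factor, as in the trilateration case. For $d=2$ and $n\ge5$, the theorem therefore contains the global rigidity theorem of~\cite{loops}. The next statement shows that it is sharp for spans generated by edges.

\begin{mdframed}
\begin{theorem}\label{thm:iff}
Let $\p$ be a generic configuration of $n\ge5$ points in the plane. Suppose the span of $\bal$ is generated by the edges of a graph $G$ on the $n$ vertices. Then the conclusion of Theorem~\ref{thm:main} holds for all such $(\bbe,\q)$ if and only if $G$ is $3$-connected and redundantly rigid.
\end{theorem}
\end{mdframed}

\begin{corollary}\label{cor:echo}
Let $n\ge5$. Let $\bal$ consist of the loops $(1,j,1)$ for all $j\ge2$, and the loops $(1,j,k,1)$ for the edges $jk$ of a graph $G_0$ on $\{2,\dots,n\}$. The unlabeled lengths determine a generic $\p$, in the sense above, if and only if $G_0$ is $2$-connected.
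\end{corollary}

These results rest on a statement about distances alone.

\begin{theorem}\label{thm:dist}
Let $\p$ and $\q$ be generic configurations in the plane, and let $G$ be a globally rigid graph on the $n\ge5$ vertices of $\p$. Suppose each $l_e(\p)$, $e\in G$, is a rational linear combination of edge lengths of $\q$. Then $\p$ is congruent to $s\cdot\q_T$, for some $T$ and some rational $s>0$.
\end{theorem}

\begin{remark}
The bound $n\ge5$ is needed. The Regge symmetry~\cite{sym} is a linear involution $\Theta$ of $\QQ^6$ that takes the lengths of any planar $4$-point configuration to those of another. Its entries are $0$, $1$ and $\pm\frac12$, and it preserves the sum of the lengths. So the data of the ensemble with matrix $2(I+\one\one^{\mathsf T})$ is also explained by the ensemble $2(\Theta+\one\one^{\mathsf T})$. Trilateration with $n=4$ is covered by~\cite{loops}.
\end{remark}

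\section{Measurement Varieties}

We identify a graph with its edge set, and orient all edges. For a function $x$ on vertices and an edge $f=ab$, put $x_f=x_a-x_b$. Let $R(x,y)$ be the rigidity matrix of the configuration with points $(x_a,y_a)$. Its rows are $R_f$, and its generic rank function is $r$. The bracket $[abc]$ is twice the signed area of a triangle. For a set $I$ of edges, $l^I$ means $\prod_{f\in I}l_f$, and similarly for other letters.

In the isotropic coordinates $x=q^1+iq^2$ and $y=q^1-iq^2$, a squared length is $x_fy_f$. We use a version of the unsquared measurement variety that remembers the points.

\begin{definition}
Let $\Lt$ be the set of complex triples $(x,y,l)$ with $l_f^2=x_fy_f\ne0$ for all pairs $f$ of vertices. It is smooth, with local coordinates $(x,y)$.
\end{definition}

The $x_f$ are pairwise non-associate primes, so no nonempty product of the $x_fy_f$ is a square. Hence $\Lt$ is irreducible, and the monomials $l^I$ are linearly independent over $\CC(x,y)$. A generic configuration $\q$, with its lengths, is a generic point of $\Lt$. In particular its lengths are linearly independent over $\QQ$.

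Let $B$ be a rational matrix whose columns $b_f$ are indexed by a graph $H$, and let $r_B$ be the rank function of these columns. Up to the order of its columns, the Jacobian of $Bl$ is
\begin{equation}\label{eq:jac}
\tfrac12\,B\diag(1/l_f)\,R(x,y).
\end{equation}

\begin{lemma}\label{lem:rank}
For generic $\q$, the transcendence degree of $B\,l(\q)$ is the largest size of a subset of $H$ that is independent for both $r_B$ and $r$. It equals $\min_{A\subseteq H}\bigl(r_B(A)+r(H\setminus A)\bigr)$.
\end{lemma}

\begin{proof}
The transcendence degree is the generic rank of~\eqref{eq:jac}. By the Cauchy--Binet formula, each minor of~\eqref{eq:jac} is a sum over sets $I$ of a minor of $B$, times a minor of $R$, times $1/l^I$. Different terms cannot cancel. The formula is (A6).
\end{proof}

\begin{lemma}\label{lem:two}
Two linearly independent linear forms in the lengths cannot both vanish on an irreducible hypersurface $\cD\subset\Lt$.
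\end{lemma}

\begin{proof}
Suppose they do, and let $u$ be a local equation of $\cD$ at a general point. Some nonzero combination $\sum t_fl_f$ of the two forms equals $u\psi$, with $\psi$ vanishing at this point. There its gradient is zero and its Hessian is $M^{\mathsf T}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)M$, where $M$ has rows $du$ and $d\psi$.

Let $\Gamma$ be the support of $t$, and let $M_a$ be the $2\times2$ block of $M$ belonging to the vertex $a$. For $f=ab\in\Gamma$, the $(a,b)$ block of the Hessian is a nonzero multiple of $(y_f,-x_f)^{\mathsf T}(y_f,-x_f)$. So $M_a$ is invertible whenever $a$ meets two non-parallel edges of $\Gamma$. No edge joins two such vertices, because its block has rank one. Thus $\Gamma$ has a vertex whose edges are all parallel. It has at least two edges, since the gradient vanishes. Therefore $\cD$ lies over a hypersurface $[abc]=0$.

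Let $f$ be an edge outside the triangle $abc$. A small loop around $x_f=0$ within this hypersurface changes the sign of $l_f$ and of no other length. So a linear relation on $\cD$ involves only the three sides of the triangle. Their ratios are not constant on $\cD$, so there is at most one such relation.
\end{proof}

\section{The Case of a Circuit}

A $4$-cycle \emph{splits} a circuit if deleting its edges leaves two vertex-disjoint Laman graphs, each containing a pair of opposite vertices of the cycle. This section proves the following.

\begin{proposition}\label{prop:circuit}
Let $\p$ and $\q$ be generic, and let $C$ be a circuit on some of the vertices of $\p$. Suppose $(l_e(\p))_{e\in C}=B\,l(\q)$, where $B$ is a rational matrix with nonzero columns, indexed by a graph $H$. Then $H$ is a circuit and $B$ is invertible. The support of each row of $B$ is either a single edge or a $4$-cycle that splits $H$.
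\end{proposition}

Put $\rho=|C|-1$. The rows of $B$ are linearly independent. We regard them as functions $F_e$ on $\Lt$.

\begin{lemma}\label{lem:slack}
We have $r(H)=\rho$, and $r_B(A)+r(H\setminus A)\ge\rho+1$ for every nonempty $A\subseteq H$. In particular $H$ has no bridges.
\end{lemma}

\begin{proof}
Proper subsets of $C$ are independent. By Lemma~\ref{lem:rank} applied to $\p$, any $\rho$ or fewer linearly independent rational combinations of the $l_e(\p)$, $e\in C$, are algebraically independent. The combinations of rows of $B$ that vanish on $A$ form a space of dimension $\rho+1-r_B(A)\le\rho$. They involve only $H\setminus A$, so this dimension is at most $r(H\setminus A)$.

The transcendence degree of $B\,l(\q)$ is $\rho$. So the minimum in Lemma~\ref{lem:rank} is attained at $A=\emptyset$, and $r(H)=\rho$. For the last claim take $|A|=1$.
\end{proof}

Now fix $e\in C$. Write $F_e=\sum_{f\in S}\gamma_fl_f$ with all $\gamma_f\ne0$. Let $\bar B$, with columns $\bar b_f$, be $B$ without the row $e$, and let $\bar F=\bar Bl$. Since $C-e$ is independent, the Jacobian of $\bar F$ has generic rank $\rho$.

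\subsection{A linear factor of the Jacobian}

\begin{proposition}\label{prop:factor}
Suppose $F_e$ vanishes to order $\mu\ge1$ along an irreducible hypersurface $\cD\subset\Lt$. Then every $\rho\times\rho$ minor of the Jacobian of $\bar F$ vanishes to order at least $2\mu-1$ along $\cD$.
\end{proposition}

\begin{proof}
The graph $C$ is rigid. So, after a congruence, the coordinates of its vertices in $\p$ are algebraic over its edge lengths. Taking isotropic coordinates, we obtain algebraic functions $\xi_a,\eta_a$ on $\Lt$ with $\xi_g\eta_g=F_g^2$ for all $g\in C$.

Choose local coordinates $u,u_2,u_3,\dots$ at a general point of $\cD$, with $\cD=\{u=0\}$. All the $\xi_a,\eta_a$ lie in a field $\mathbb K$ of Laurent series in a root of $u$. Let $\ord$ be the order in $u$, and let $\cO$ be the valuation ring. By Lemma~\ref{lem:two}, $\ord F_g=0$ for $g\ne e$. Thus
\[
\ord\xi_g=-\ord\eta_g\quad(g\ne e),\qquad \ord\xi_e+\ord\eta_e=2\mu .
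\]

Let $\Lambda$ be the module of those vectors in $\cO^C\times\cO^C$ that have the form $\bigl((\xi'_g/\xi_g)_g,(\eta'_g/\eta_g)_g\bigr)$, where $\xi',\eta'$ are $\mathbb K$-valued functions on $V(C)$. It is free of rank $2|V(C)|-2=\rho+1$. Let $\Sigma:\Lambda\to\cO^{C-e}$ add the two components and forget the coordinate $e$.

Let $\partial$ be $u\partial_u$ or one of the $\partial_{u_j}$. Then $\partial$ does not decrease orders. So $(\partial\xi/\xi,\partial\eta/\eta)$ lies in $\Lambda$, and its image is $2\,\partial\bar F/\bar F$. It therefore suffices to show that all maximal minors of $\Sigma$ have order at least $2\mu$. Passing from $u\partial_u$ to $\partial_u$ then loses at most one order.

Let $\theta_0=-\ord\eta_e$ and $\theta_k=\ord\xi_e$, and let $\theta_1<\dots<\theta_{k-1}$ be the values of $\ord\xi_g$ strictly between them. For $1\le i\le k$ put
\[
E_i=\{g\in C:\ord\xi_g\ge\theta_i\},\qquad E_i'=\{g\in C:\ord\eta_g\ge-\theta_{i-1}\}.
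\]
Both sets contain $e$, and every other edge lies in exactly one of them.

Choose a root in each connected component of $(V(C),E_i)$. Let $\xi^{(i)}_a$ be $\xi_a$ minus the value of $\xi$ at the root of the component of $a$. All $\xi^{(i)}_a$ have order at least $\theta_i$, and $\xi^{(i)}_g=\xi_g$ for $g\in E_i$. For $g\notin E_i$ we have $\ord\xi_g\le\theta_{i-1}$. Define $\eta^{(i)}$ in the same way from $E_i'$. Then
\[
w_i:=\bigl(\xi^{(i)}/\xi,\ \eta^{(i)}/\eta-\one\bigr)=\bigl(\one_{E_i},\ \one_{E_i'}-\one\bigr)+O(u^{\theta_i-\theta_{i-1}}).
\]
So $w_i\in\Lambda$, and $\Sigma w_i$ has order at least $\theta_i-\theta_{i-1}$. Also $w_0:=(\one,-\one)$ lies in $\Lambda$, and $\Sigma w_0=0$.

The reductions of $w_0,\dots,w_k$ modulo the maximal ideal are linearly independent. Indeed, only $w_0$ has a nonzero $e$-coordinate in its second component, and $E_1\supsetneq\dots\supsetneq E_k\ne\emptyset$. So these vectors extend to a basis of $\Lambda$. In this basis, a maximal minor of $\Sigma$ either uses $w_0$ and vanishes, or uses all of $w_1,\dots,w_k$ and has order at least $\theta_k-\theta_0=2\mu$.
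\end{proof}

\subsection{Collinear limits}

For signs $\epsilon\in\{\pm1\}^H$, define the \emph{divergences} $d_a$ by
\[
\sum_{f\in S}\gamma_f\epsilon_fx_f=\sum_ad_ax_a .
\]
They sum to zero and depend only on the signs on $S$. For a point $o\in\CC^2$ and an edge $f=ab$, put $z_f=[a\,b\,o]$. Define
\[
\J_\epsilon(\q,o)=\bar B\diag(\epsilon_f/z_f)\,R(\q),
\]
and regard its entries as rational functions of the configuration and of $o$.

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item[(a)] If at least three divergences are nonzero, then all $\rho\times\rho$ minors of $\J_\epsilon$ vanish identically.
\item[(b)] If $S$ is a triangle $abc$ and all divergences are zero, then these minors vanish to order at least three along $[abc]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the $x_a$ be distinct and let $\delta$ be small. Consider the point of $\Lt$ with isotropic coordinates $(x,x+\delta y)$ and lengths $l_f=\epsilon_fx_f\sqrt{1+\delta y_f/x_f}$, taking any signs outside $H$. For $\delta\ne0$ this is a chart of $\Lt$. By (A5), the Jacobian of $\bar F$ differs there from $\bar B\diag(1/l_f)R(x,y)$ by an invertible right factor. As $\delta\to0$, the latter matrix tends to
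\[
\J^\infty_\epsilon(x,y)=\bar B\diag(\epsilon_f/x_f)\,R(x,y).
\]

Take a projective map that sends $o$ to the point at infinity of the $y$-axis and sends $\q$ to a finite configuration $(x,y)$. If its denominators are $w_a$, then $x_f$ is a constant times $z_f/(w_aw_b)$. By (A5), $\J_\epsilon(\q,o)$ and $\J^\infty_\epsilon(x,y)$ differ by an invertible right factor.

(a) At $\delta=0$ the function $F_e$ is the nonzero linear form $\sum d_ax_a$. By the implicit function theorem, each of its zeros is a limit of zeros of $F_e$ with $\delta\ne0$. By Proposition~\ref{prop:factor}, $\rank\J^\infty_\epsilon<\rho$ whenever $\sum d_ax_a=0$.

Let $(\q,o)$ be generic. We may compose our projective map with $(x,y)\mapsto(1/(x-t),\,y/(x-t))$, for any $t$ different from all $x_a$. If $m\ge3$ divergences are nonzero, the numerator of $\sum d_a/(x_a-t)$ has degree $m-2\ge1$ in $t$. By genericity, none of its roots is an $x_a$. So we can arrange that $\sum d_ax_a=0$.

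(b) Where $[abc]=0$, the three slopes $y_f/x_f$ agree. So the ratios $l_f/(\epsilon_fx_f)$ agree on $S$. Since the divergences vanish, both $F_e$ and $dF_e$ vanish there. Proposition~\ref{prop:factor}, with $\mu\ge2$, gives order at least three for each small $\delta\ne0$, and hence for $\delta=0$. Projective maps change $[abc]$ only by a unit.
\end{proof}

Expand a minor of $\J_\epsilon$ by the Cauchy--Binet formula. The terms are indexed by sets of $\rho$ edges. Lemma~\ref{lem:limit} allows all choices of the signs outside $S$. So its conclusions hold separately for each group of terms whose sets have a given part outside $S$. After removing a common factor, such a group has the form
\begin{equation}\label{eq:h}
h(\epsilon,o)=\sum_{I\subseteq S,\ |I|=j}\kappa_I\,\frac{\epsilon^I}{z^I}.
\end{equation}
Each $\kappa_I$ is a maximal minor of $\bar B$ times a minor of $R(\q)$, and does not depend on $\epsilon$ or $o$. By Lemma~\ref{lem:rank}, we can choose the minor and the group so that some $\kappa_I$ is nonzero.

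\subsection{The possible supports}

\begin{lemma}\label{lem:support}
The graph $S$ is a single edge, a triangle on which $|\gamma_f|$ is constant, or a $4$-cycle.
\end{lemma}

\begin{proof}
Fix $h$ as in~\eqref{eq:h}, with a nonzero coefficient. It vanishes for all $o$ whenever three divergences are nonzero.

Suppose first that $S$ has no two disjoint edges. If it is a star with at least three edges, its leaves always have nonzero divergence. Then $h$ vanishes for all signs, which is impossible. If $S$ is a path with two edges or a triangle, its affine functions $z_f(o)$ are linearly independent. So are the monomials $1/z^I$ with $|I|=j$. Hence no choice of signs gives three nonzero divergences. This excludes the path, and the triangle unless $|\gamma_f|$ is constant.

Now suppose $S$ contains disjoint edges, say $12$ and $34$. Put $S'=S\setminus\{12,34\}$. Restrict $o$ to the line $z_{12}=0$, first multiplying $h$ by $z_{12}$ if the edge $12$ occurs in it. Then do the same for $34$. No other $z_f$ vanishes where these two lines cross. Up to sign, we are left with a nonzero homogeneous multilinear polynomial
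\[
h^*=\sum_{I\subseteq S'}c_I\epsilon^I
\]
in the signs on $S'$. Wherever $h^*\ne0$, all four choices of $\epsilon_{12},\epsilon_{34}$ give at most two nonzero divergences.

Let $\lambda_a$ be the contribution of $S'$ to $d_a$. It is a linear form in the signs. We can always choose $\epsilon_{12}$ to make $d_1$ nonzero, and $\epsilon_{34}$ to make $d_3$ nonzero. So, where $h^*\ne0$, all divergences outside $\{1,2,3,4\}$ vanish. Moreover one of $d_1,d_2$ vanishes for each value of $\epsilon_{12}$, and likewise for $34$. Since $\sum\lambda_a=0$, this gives
\begin{equation}\label{eq:lam}
\lambda_1=\lambda_2=-\lambda_3=-\lambda_4=\pm\gamma_{12},\qquad\lambda_c=0\quad(c\notin\{1,2,3,4\}).
\end{equation}

We use the usual raising and lowering operators on the cube. Multiplication by $\epsilon_f$ is $\mathsf U_f+\mathsf D_f$. Here $\mathsf U_f$ adds $f$ to a monomial and $\mathsf D_f$ removes it, each giving zero when this is impossible. Operators of different edges commute. Also $[\mathsf D_f,\mathsf U_f]\epsilon^I=\chi_f(I)\epsilon^I$, where $\chi_f(I)$ is $-1$ for $f\in I$ and $1$ otherwise.

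Since $h^*$ is homogeneous, a linear form that annihilates it does so through its raising and lowering parts separately. If $\sum\sigma_f\epsilon_f$ and $\sum\tau_f\epsilon_f$ both annihilate $h^*$, a commutator therefore gives
\begin{equation}\label{eq:comm}
\sum_f\sigma_f\tau_f\chi_f(I)=0\qquad\text{whenever }c_I\ne0 .
\end{equation}

Suppose $S$ has a vertex $c\notin\{1,2,3,4\}$. For $a\ne c$ put $g_a=\gamma_{ca}^2\chi_{ca}(I)$, or $g_a=0$ if $ca\notin S$. Apply~\eqref{eq:comm} to $\lambda_c$ paired with $\lambda_1-\lambda_2$, $\lambda_1+\lambda_3$, $\lambda_1+\lambda_4$, and each other $\lambda_{c'}$ in~\eqref{eq:lam}. We get $g_1=g_2=-g_3=-g_4$ and $g_{c'}=0$. So the neighbors of $c$ are exactly $1,2,3,4$. Every $I$ with $c_I\ne0$ meets the edges at $c$ in $\{c1,c2\}$ or in $\{c3,c4\}$. But then the lowering part of $\lambda_c$ cannot annihilate $h^*$, since deleting an edge at $c$ from such an $I$ gives a monomial that arises from no other.

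Thus $S'$ joins $\{1,2\}$ to $\{3,4\}$, and by~\eqref{eq:lam} it covers all four vertices. Suppose $|S'|\ge3$, so that $S'$ is connected. At a vertex with two edges of $S'$, the value of $|\lambda_a|$ fixes the product of their signs. So $h^*$ is supported on one antipodal pair of sign vectors. Being even or odd, it then involves all even monomials or all odd monomials. This contradicts homogeneity. Hence $S'$ is a perfect matching and $S$ is a $4$-cycle.
\end{proof}

\subsection{Triangles}

\begin{lemma}\label{lem:simple}
Let $I$ be an independent graph and let $a,b,c$ be distinct vertices. Some maximal minor of its rigidity matrix is not divisible by $[abc]^2$.
\end{lemma}

\begin{proof}
By Laplace expansion, we may enlarge $I$ to a Laman graph containing $a,b,c$. Put $u=[abc]$, and work at a general real point of $u=0$. We may assume that $I$ is infinitesimally flexible there.

By (A4), each two of $a,b,c$ lie in a critical set that omits the third. These three sets are in generic position, so they are infinitesimally rigid. Hence the squared sides of the triangle are locally analytic functions of the squared lengths $m_f$, $f\in I$. By Heron's formula, so is $u^2$.

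Let $f_0$ be an edge in the smallest critical set containing $a$ and $b$. Then $I-f_0$ has no critical set containing both. Form $I'$ from $I-f_0$ by adding a new vertex joined to $a,b,c$. This is a $1$-extension of the Laman graph $I-f_0+ab$, so it is Laman. It has no critical set containing $a,b$ but not $c$, since deleting the new vertex would leave one in $I-f_0$. By (A4), $I'$ is infinitesimally rigid at our point, with the new vertex placed generically.

Consider an infinitesimal flex of $I$ with $du=0$. It preserves the sides and the area of the collinear triangle to first order. After subtracting a trivial flex, it vanishes at $a,b,c$. It then extends by zero to a flex of $I'$, so it is trivial. Consequently there is an edge $f_1\in I$ such that $du$ and the $dm_f$, $f\ne f_1$, are independent at our point. Since $u^2$ is an analytic function of the $m_f$,
\[
2u\,du\wedge\bigwedge_{f\ne f_1}dm_f=\phi\bigwedge_{f\in I}dm_f
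\]
for some analytic $\phi$. The left side has order one along $u=0$. So $\bigwedge_{f\in I}dm_f$ has order at most one.
\end{proof}

\begin{lemma}\label{lem:triangle}
The graph $S$ is not a triangle.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:support}, some signs on $S$ make all divergences zero. Use affine coordinates in which the triangle has vertices $a=(0,0)$, $b=(t,u)$ and $c=(1,0)$. Keep $t$ and the other points generic, and let $u$ vary. For $o=(o_1,o_2)$,
\[
(z_{ab},z_{bc},z_{ca})=o_2\,(z^0+u\zeta),\qquad z^0=(t,\,1-t,\,-1),\qquad \zeta=\Bigl(-\frac{o_1}{o_2},\ \frac{o_1-1}{o_2},\ 0\Bigr).
\]

By Lemmas~\ref{lem:rank} and~\ref{lem:simple}, we can choose $h$ in~\eqref{eq:h} so that the least order $m$ in $u$ of its coefficients is at most one. Write
\[
h=u^m\bigl(h_0(z)+uh_1(z)+\cdots\bigr).
\]
Here $h_0\ne0$, and each $h_i$ is multilinear and homogeneous of degree $j$ in the three variables $1/z_f$.

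By Lemma~\ref{lem:limit}(b), $h$ has order at least $m+2$ for every general $o$. So $h_0(z^0)=0$ and $\nabla h_0(z^0)\cdot\zeta+h_1(z^0)=0$. The first two entries of $\zeta$ vary freely. Together with Euler's identity, this gives $\nabla h_0(z^0)=0$.

But a nonzero homogeneous multilinear polynomial in three variables has no singular zero with all coordinates nonzero. This is clear in degrees $0$, $1$ and $3$. In degree $2$, the gradient equations are linear in the three coefficients, and their determinant is, up to sign, twice the product of the coordinates.
\end{proof}

\subsection{Four-cycles}

\begin{lemma}\label{lem:four}
Suppose $S$ is a $4$-cycle with vertices $1,2,3,4$ in cyclic order. Then $S$ lies in one series class of $H$. If $H$ is a circuit, then $S$ splits $H$.
\end{lemma}

\begin{proof}
Orient $S$ from $\{1,3\}$ to $\{2,4\}$, and choose its signs so that $\epsilon_f\gamma_f>0$. All four divergences are then nonzero. By Lemma~\ref{lem:limit}(a), $\rank\J_\epsilon<\rho$ for all signs outside $S$. The minors are affine in each diagonal entry $\epsilon_f/z_f$. So the rank stays below $\rho$ if the entries outside $S$ are replaced by independent variables.

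Apply (A6) over $\CC(o)$. There is a partition $H\setminus S=A\sqcup A'$ such that
\[
\widetilde M=\sum_{f\in S}\frac{\epsilon_f}{z_f}\,\tilde b_f\widetilde R_f
\qquad\text{has rank less than}\qquad j:=\rho-r_{\bar B}(A)-r(A').
\]
Here $\tilde b_f$ is $\bar b_f$ modulo the columns in $A$, and $\widetilde R_f$ is $R_f$ modulo the rows in $A'$.

If the four coefficients on $S$ were also variables, the full matrix would have rank $\rho$, so the reduced one would have rank at least $j$. Thus some $j\times j$ minor of $\widetilde M$ is a nontrivial linear relation among the functions $1/z^I$ of $o$, where $I\subseteq S$ and $|I|=j\ge1$. The four lines $z_f=0$ are in general position. Looking at poles shows that there is no such relation for $j=1,2,4$. So $j=3$.

Both families $(\tilde b_f)$ and $(\widetilde R_f)$ therefore have rank at least three. If either had rank four, $\widetilde M$ would have rank at least three. So both have rank exactly three. The row $e$ vanishes on $A$, and hence
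\[
r_B(A)+r(H\setminus A)=r_{\bar B}(A)+r(A')+3=\rho .
\]
By Lemma~\ref{lem:slack}, $A=\emptyset$. Thus $r(H\setminus S)=\rho-3$, and $S$ lies in a series class.

Now let $H$ be a circuit, with stress $\omega$. The linear relation among the $\widetilde R_f$ is $\omega|_S$. Let $\pi\in\QQ^S$ be the linear relation among the $\bar b_f$. The vanishing minor gives the nontrivial relation $\sum_{f\in S}\pi_f\epsilon_f\omega_fz_f=0$. Up to scale, the only linear relation among the four $z_f$ has coefficients $\nu_a\nu_b$, for $f=ab$, where $\nu$ is the affine dependency of the four points. Therefore $\omega_{12}/\omega_{14}$ is a nonzero constant times $[134]/[123]$, and $\omega_{12}/\omega_{32}$ is a nonzero constant times $[234]/[124]$.

By Cramer's rule, $[134]$ and $[234]$ divide all maximal minors of the rigidity matrix of the Laman graph $H-12$. By (A4), this graph has critical sets $X\supseteq\{1,3\}$ with $4\notin X$, and $X'\supseteq\{2,4\}$ with $3\notin X'$. Neither contains both $1$ and $2$, since it would span a dependent proper subgraph of $H$. So no edge of $S$ lies inside $X$ or $X'$.

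Put $k=|X\cap X'|$. The set $X\cup X'$ spans at least
\[
2|X\cup X'|+2k-2-\max(0,2k-3)
\]
edges of $H$. As $H$ is a circuit, $k=0$, the set $X\cup X'$ is all of $V(H)$, and there are no further edges. So $S$ splits $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circuit}]
By Lemmas~\ref{lem:support}, \ref{lem:triangle} and~\ref{lem:four}, each row of $B$ is supported in one series class of $H$. So $B$ is block diagonal, with a block for each class. For a class $A$ we have $r(H\setminus A)=\rho-|A|+1$, and Lemma~\ref{lem:slack} gives $r_B(A)\ge|A|$. Hence the columns of $B$ are independent, and $B$ is invertible.

Now $H$ has $\rho+1$ edges, rank $\rho$ and no bridges, so it is a circuit. Lemma~\ref{lem:four} gives the last claim.
\end{proof}

\section{Paths and Loops}

\subsection{Globally rigid graphs}

In this subsection we assume the hypotheses of Theorem~\ref{thm:dist}.

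\begin{lemma}\label{lem:edges}
For each $e\in G$ there are an edge $f(e)$ and a rational $s_e>0$ with $l_e(\p)=s_e\,l_{f(e)}(\q)$.
\end{lemma}

\begin{proof}
Suppose the expression for $l_e(\p)$ has support $S$ with $|S|>1$. Let $C\subseteq G$ be any circuit containing $e$. By Proposition~\ref{prop:circuit}, each $l_f(\q)$, $f\in S$, is a rational combination of the lengths of $C$ in $\p$. These expressions are unique, so they do not depend on $C$.

One of them involves $e$. It has more than one term, since $|S|>1$. Apply Proposition~\ref{prop:circuit} to the circuit $H$, with $\p$ and $\q$ exchanged. It shows that the support of this expression is a $4$-cycle $S^*\ni e$ that splits $C$. Thus one cycle $S^*$, say $1234$, splits every circuit of $G$ through $e$.

Let $G_1$ be the union, over these circuits, of the parts containing $\{1,3\}$. Let $G_2$ be the union of the parts containing $\{2,4\}$. Both are rigid. By (A2), every edge lies in a circuit with $e$, so $G\setminus S^*=G_1\cup G_2$.

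Every circuit through $e$ contains $S^*$. So $S^*$ lies in a series class of $G$, and $r(G\setminus S^*)=2n-6$. If $G_1$ and $G_2$ shared a vertex, this rank would be at least $2n-4$. So they are disjoint. Since $n\ge5$, one of $\{1,3\}$ and $\{2,4\}$ separates $G$. This contradicts $3$-connectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
The map $e\mapsto f(e)$ is injective. Let $H$ be its image and put $\Delta=\diag(s_e^2)$. Write $m_G$ and $m_H$ for the squared length maps, so that $m_G(\p)=\Delta\,m_H(\q)$. Both configurations are generic. So the images of $m_G$ and $\Delta m_H$ have the same Zariski closure $M$. This point is smooth on $M$, and both maps are submersions onto a neighborhood of it in the real locus.

Let $\q'$ be an affine image of $\q$, close to $\q$. Then $\Delta\,m_H(\q')=m_G(\p')$ for some $\p'$ close to $\p$. The tangent space of $M$ there is the column space of $\Delta R(\q')$, restricted to $H$, which does not depend on $\q'$ by (A5). So $(G,\p')$ and $(G,\p)$ have the same stresses. By (A3), $\p'$ is an affine image of $\p$.

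Write $\p_e$ and $\q_f$ for edge vectors. We have shown that, for each quadratic form $Q$ near the standard one, there is a form $Q'$ with $s_e^2\,Q(\q_{f(e)})=Q'(\p_e)$ for all $e$. This defines a linear bijection $Q\mapsto Q'$. Its adjoint, acting on symmetric $2\times2$ matrices, sends $\p_e\p_e^{\mathsf T}$ to $s_e^2\,\q_{f(e)}\q_{f(e)}^{\mathsf T}$.

There are at least five edge directions, and five points determine a conic. So the adjoint preserves the conic of rank one matrices, and has the form $Y\mapsto PYP^{\mathsf T}$ with $P$ invertible. Thus
\[
P\p_e=\pm s_e\,\q_{f(e)}\qquad(e\in G).
\]

The rational linear relations among the edge vectors of a generic configuration form the cycle space of the graph. The relations of minimal support are the cycles, with coefficients $\pm1$. Hence $f$ is an isomorphism of cycle matroids, and $s_e$ is constant on each cycle. Since $G$ is $3$-connected, all $s_e$ equal one number $s$, and by (A7) the map $f$ is induced by a graph isomorphism.

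Let $T$ list the vertices of $H$ in the corresponding order. Then $\p$ and $s\cdot\q_T$ have the same edge lengths on $G$. They are congruent because $G$ is globally rigid.
\end{proof}

\subsection{Ensembles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf v=\langle\bal,\p\rangle$. Suppose first that $\q$ has at most $n$ points. The vectors in $\QQ^N$ whose length in $\p$ is algebraic over $\QQ(\mathbf v)$ form a subspace. It contains $\bal$, and it is closed under completion steps because globally rigid graphs are rigid. So it is all of $\QQ^N$, and $\mathbf v$ has transcendence degree $2n-3$. The lengths of $\q$ have at least this transcendence degree. Thus $\q$ has exactly $n$ points, and it becomes generic after a suitable congruence.

We may now assume that $\q$ is generic. The vectors in $\QQ^N$ whose length in $\p$ is a rational combination of lengths of $\q$ also form a subspace containing $\bal$. Globally rigid graphs on at most four vertices are complete. So Theorem~\ref{thm:dist}, applied to subconfigurations of $\p$, shows that this subspace is closed under completion steps. It is therefore $\QQ^N$.

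Theorem~\ref{thm:dist} for $K_n$ now shows that $\p$ is congruent to $s\cdot\q_T$. After relabeling, $\langle\bbe-s\cdot\bal,\q\rangle=0$. The lengths of $\q$ are linearly independent over $\QQ$, so $\bbe=s\cdot\bal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Sufficiency follows from Theorem~\ref{thm:main} and (A2). If the condition fails, then by (A2) there is a $\q$, not congruent to $\p$, with the same edge lengths on $G$. Take $\bbe=\bal$.

If $G$ is disconnected, there are uncountably many congruence classes of such $\q$, and the conclusion allows only countably many. If $G$ is connected, the conclusion would force $s=1$, by counting multiplicities. Then $\q$ would be a relabeled copy of $\p$. The distances in $\p$ are distinct, so the relabeling would fix every edge of $G$. It would be the identity, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:echo}]
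The span is generated by the edges of the cone over $G_0$. This cone is globally rigid in the plane if and only if $G_0$ is globally rigid on the line~\cite{CW}, that is, $2$-connected.
\end{proof}

\appendix
\section{Rigidity Preliminaries}\label{sec:app}

All rigidity notions below are generic and planar unless stated otherwise.

\begin{enumerate}
\item[(A1)] A graph is independent if and only if each set $X$ of at least two vertices spans at most $2|X|-3$ edges~\cite{Lam}. In an independent graph, $X$ is \emph{critical} if equality holds. A \emph{Laman graph} is an independent graph whose vertex set is critical. Two critical sets with at least two common vertices have a critical intersection. Two rigid graphs with at least two common vertices have a rigid union. A circuit $C$ is rigid and has $2|V(C)|-2$ edges. See~\cite{JJ}.

A \emph{bridge} is an edge that lies in no circuit. A graph $H$ without bridges is partitioned into \emph{series classes}. Two edges are in the same class when every circuit through one contains the other. A nonempty set $A$ lies in one class if and only if $r(H\setminus A)=r(H)-|A|+1$.

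\item[(A2)] A graph on at least four vertices is globally rigid if and only if it is $3$-connected and remains rigid after deleting any edge. In that case any two edges lie in a common circuit. Otherwise no generic configuration is determined by its labeled edge lengths~\cite{Hen,Con,JJ}.

\item[(A3)] If $G$ is globally rigid on $n\ge4$ vertices and $\p$ is generic, then $(G,\p)$ has a stress matrix of rank $n-3$. So a configuration that satisfies all equilibrium stresses of $(G,\p)$ is an affine image of $\p$~\cite{GHT}.

\item[(A4)] Let $a,b,c$ be distinct vertices of a Laman graph. Suppose the graph is infinitesimally flexible at every configuration in which $a,b,c$ are collinear. Then each two of these vertices lie in a critical set that omits the third. This is a consequence of the main theorem of Jackson and Jord\'an~\cite{JJcol}.

\item[(A5)] Let $\q'$ be the image of $\q$ under an invertible projective map whose denominator $w_a$ at each point is nonzero. Then $R(\q')=\diag\bigl(1/(w_aw_b)\bigr)R(\q)M$, where $M$ is invertible, block diagonal and holomorphic in $\q$. For affine maps, $w_a=1$ and $M$ is constant. See~\cite{NSW}.

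\item[(A6)] Let $M_0$ be a matrix. For $f\in E$, let $b_f$ be a column vector, $R_f$ a row vector and $t_f$ an independent variable. Then
\[
\rank\Bigl(M_0+\sum_{f\in E}t_fb_fR_f\Bigr)=\min_{E=A\sqcup A'}\Bigl(\rank(b_f)_{f\in A}+\rank(R_f)_{f\in A'}+\rank\widetilde M_0\Bigr).
\]
Here $\widetilde M_0$ is $M_0$ restricted to the common kernel of the $R_f$, $f\in A'$, and taken modulo the $b_f$, $f\in A$~\cite{Lov,Soma}. The case $M_0=0$ is Edmonds' matroid intersection theorem for linear matroids.

\item[(A7)] An isomorphism between the cycle matroids of a $3$-connected graph and a graph without isolated vertices is induced by a graph isomorphism~\cite{Whi}.
\end{enumerate}

\end{document}
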